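\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bone}{\mathbf{1}}

\title{Two Rotations of the Necker Cube Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Hooper and Javornik's classification of the
periodic and drift-periodic geodesics on the Necker cube surface, including their
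formula for the length of a closed geodesic. We show that a geodesic of rational
slope is slid along itself by the product of two rotations of order three, centered
at consecutive vertices beside it. The product is a rotation when these vertices
have the same valence, and a nonzero translation when they do not.
\end{abstract}

\maketitle

\section{Introduction}

Call the sum of the coordinates of a point of $\RR^3$ its \emph{height}. The
\emph{Necker cube surface} $\bN$ is the union of the unit squares whose vertices
are points of $\ZZ^3$ of height $-1$, $0$ or $1$. These squares are its
\emph{faces}. The number of faces at a vertex, its \emph{valence}, is three or six.

A \emph{nonsingular geodesic} is a unit speed geodesic $\gamma:\RR\to\bN$ that
avoids the vertices. Suppose that for some $\ell\neq0$ and $\bx\in\RR^3$ we have
\begin{equation}
\label{eq:period}
\gamma(t+\ell)=\gamma(t)+\bx\quad\text{for all $t\in\RR$.}
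\end{equation}
We call $\gamma$ \emph{periodic} if this happens with $\bx=0$, and
\emph{drift-periodic} if it happens with $\bx\neq0$. The \emph{length} of a
periodic geodesic is its least positive period. The \emph{slope} of $\gamma$ as it
crosses a face is the ratio of the components of its velocity along the two edge
directions of that face, in either order. We regard $\infty=\frac10$ as rational,
and we always write fractions in lowest terms.

\begin{thm}[Hooper--Javornik {\cite[Theorem 1.1]{HJ}}]
\label{thm:main}
Suppose a nonsingular geodesic $\gamma$ crosses some face with slope $m$.
\begin{enumerate}
\item It is periodic exactly when $m=\frac pq$ with $p$ and $q$ both odd, and its
length is then $6\sqrt{p^2+q^2}$.
\item It is drift-periodic exactly when $m=\frac pq$ with $p$ or $q$ even.
\end{enumerate}
\end{thm}

\subsection*{Two rotations}
Let $\bone=(1,1,1)$. For a vertex $v$ of $\bN$, let $r_v$ be the counterclockwise
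rotation of $\RR^3$ about the line $v+\RR\bone$ through the angle
\[
120^\circ\ \text{ if $v$ has valence six},\qquad
240^\circ\ \text{ if $v$ has valence three}.
\]
In both cases $r_v$ is a symmetry of $\bN$ that moves the faces at $v$ by two
places. Measured within the surface, it is therefore a turn through $180^\circ$.
This observation leads to the following statement, which covers all rational
slopes at once.

\begin{thm}[Two rotations]
\label{thm:two}
Let $\gamma$ be a nonsingular geodesic that crosses some face with slope
$\frac pq$, and put $L=\sqrt{p^2+q^2}$. There are vertices $v_0$ and $v_1$ such that
\[
r_{v_1}\circ r_{v_0}\circ\gamma(t)=\gamma(t+2L)\quad\text{for all $t\in\RR$,}
\]
and whose valences are equal if and only if $p$ and $q$ are both odd.
\end{thm}

If the valences differ, the two angles add up to $360^\circ$ and $\gamma$ drifts.
If they agree, the product has order three and $\gamma$ closes after time
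$3\cdot 2L$.

\subsection{Related work}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original one
\cite[\S\S4--6]{HJ}. It passes to a genus two half-translation cover of a quotient
of $\bN$, gives a homological criterion for lifting loops, and uses affine
multi-twists and the level two congruence subgroup to reduce to three slopes. Its
drift-periodic case also needs Weierstrass points, a branched covering of the cube,
and a lemma about geodesic loops on the cube. The proof below needs none of these
tools and assumes no result of \cite{HJ}. It does not recover the Veech group or
the dynamical theorems, for which that paper uses its covers again.

We take the coordinates on $\bN$, its projection to the plane, and its symmetries
from \cite[\S3]{HJ}. Hooper and Javornik also study the vertices on the boundary of
a cylinder of simple closed geodesics \cite[\S6.4]{HJ}, after they have proved
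Theorem~\ref{thm:main}. We argue in the opposite order, starting from the boundary.

Our other ingredients come from the study of regular polyhedra. Unfolding a
geodesic into the plane is classical; see \cite{FK36,FF07}. Fuchs \cite{F16}
exploited the link between closed geodesics and segments joining vertices.
Lemma~\ref{lem:heights} is an analogue of the labeling of the unfolded tetrahedron
modulo two by Davis, Dods, Traub and Yang \cite[\S3]{DDTY}. Rigid symmetries are
used by Troubetzkoy \cite{T22} to exclude geodesics from a vertex to itself on four
of the Platonic solids, and by Oliveira, Ram\'irez, Sadanand and Shrestha
\cite{ORSS} to describe the periodic and drifting trajectories on the Mucube.

\section{The surface and its rotations}

The heights of the vertices of a face, in cyclic order, are $0,1,0,-1$. Two faces
with a common edge are perpendicular, because the vertices of two adjacent coplanar
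lattice squares have four different heights.

We recall the usual picture of $\bN$. Each face has one vertex $v$ of height $1$,
and the faces at $v$ are three faces of the cube $v-[0,1]^3$. Their orthogonal
projections to the plane $\bone^\perp$ are three rhombi forming a regular hexagon.
As $v$ varies, these hexagons tile the plane. Distinct vertices of $\bN$ have
distinct projections, since adding $\bone$ raises the height by three. So the faces
fit together just as the rhombi do, and the projection $\bN\to\bone^\perp$ is a
homeomorphism. We use it to orient $\bN$. Six rhombi meet with angles of $60^\circ$
at each vertex of height $0$, and three meet with angles of $120^\circ$ at each
vertex of height $\pm1$.

\begin{lemma}
\label{lem:rotation}
The rotation $r_v$ restricts to an orientation-preserving isometry of $\bN$. It
turns every geodesic segment issuing from $v$ counterclockwise through an angle of
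$180^\circ$, measured within $\bN$.
\end{lemma}

\begin{proof}
We have $r_v(x)=v+P(x-v)$, where $P$ permutes the coordinates cyclically. This map
preserves $\ZZ^3$ and heights, so it preserves $\bN$. In projection it is a
rotation that advances the rhombi at $v$ by two places. It therefore advances the
faces at $v$ by two places, and each face has a right angle at $v$.
\end{proof}

We will use two more facts about rotations with axes parallel to $\bone$. First, a
nontrivial one fixes exactly one point of $\bN$, since its axis meets $\bN$ once.
Second, as in plane geometry, the product of two of them with angles $\alpha$ and
$\beta$ is a translation if $\alpha+\beta$ is a multiple of $360^\circ$, and is
otherwise a rotation of the same kind with angle $\alpha+\beta$.

\section{Unfolding a geodesic}

Fix a nonsingular geodesic $\gamma$ that crosses some face with slope $m$. Lay the
successive faces crossed by $\gamma$ edge to edge on the unit grid in $\RR^2$,
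preserving orientation. Then $\gamma$ becomes a line $\lambda(t)=\lambda(0)+t\bu$
that misses $\ZZ^2$, where $\bu$ is a unit vector of slope $\pm m$ or $\pm 1/m$.
The faces become the successive grid squares $Q_n$, $n\in\ZZ$, crossed by
$\lambda$. Folding them back gives a map
\[
F:\bigcup_n Q_n\to\bN\quad\text{with}\quad F\circ\lambda=\gamma.
\]
It is well defined because nonconsecutive squares can meet only at a common corner
of some $Q_{n-1}$, $Q_n$ and $Q_{n+1}$. It is an orientation-preserving local
isometry at the interior points of all squares and edges crossed by $\lambda$.

\subsection{Heights and periods}

\begin{lemma}
\label{lem:heights}
For corners $z$ of the squares $Q_n$, the height of $F(z)$ depends only on the
class of $z$ modulo $2\ZZ^2$. Two classes, differing by $(1,1)$, have height $0$.
The other two have heights $1$ and $-1$.
\end{lemma}

\begin{proof}
The corners of $Q_n$ represent the four classes, so each $Q_n$ assigns heights to
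the classes in the pattern described. Opposite corners have opposite heights, so
the assignment is determined by the two ends of any one edge of $Q_n$. Since $Q_n$
and $Q_{n+1}$ share an edge, they give the same assignment.
\end{proof}

\begin{lemma}
\label{lem:periods}
If \eqref{eq:period} holds, then $m$ is rational. If it holds with $\bx=0$, then
$\ell\bu\in2\ZZ^2$.
\end{lemma}

\begin{proof}
Adjacent faces are perpendicular, so the times at which $\gamma$ crosses an edge
are exactly the times at which it has a corner as a curve in $\RR^3$. By
\eqref{eq:period}, this locally finite set of times is invariant under translation
by $\ell$, so it is finite modulo $\ell$. Write $\bu=(u_1,u_2)$. If $u_1u_2=0$,
then $m$ is $0$ or $\infty$. Otherwise the crossing times contain infinite
arithmetic progressions with differences $1/|u_1|$ and $1/|u_2|$. Both differences
must be rational multiples of $\ell$, so $m$ is rational.

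Now let $\bx=0$, and choose $t$ with $\gamma(t)$ inside a face. The grid squares
containing $\lambda(t)$ and $\lambda(t+\ell)$ are both identified with this face by
$F$. The resulting isometry between them preserves orientation and sends $\bu$ to
$\bu$, so it is the translation by $\ell\bu$. It matches their corners of height
$1$, so $\ell\bu\in2\ZZ^2$ by Lemma~\ref{lem:heights}.
\end{proof}

\subsection{The strip around a geodesic of rational slope}
Suppose that $m=\frac pq$, and put $L=\sqrt{p^2+q^2}$. Then $\bw=L\bu$ is a
primitive integer vector, whose entries are $p$ and $q$ up to order and sign. The
next argument is illustrated in Figure~\ref{fig:strip}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.6]
\clip (-2.6,-1.4) rectangle (4.4,2.4);
\fill[black!10] (-4,-2)--(6,3)--(7,3)--(-3,-2)--cycle;
\draw[black!35] (-3,-2) grid (5,3);
\draw[thick] (-4,-2)--(6,3);
\draw[thick,dashed] (-3.25,-2)--(6.75,3);
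\draw[->] (0,0) ++(206.6:0.24) arc (206.6:386.6:0.24);
\draw[->] (2,1) ++(206.6:0.24) arc (206.6:386.6:0.24);
\filldraw (-2,-1) circle (0.05);
\filldraw (2,1) circle (0.05);
\filldraw[fill=white] (0,0) circle (0.05);
\filldraw[fill=white] (4,2) circle (0.05);
\node[above left] at (-2,-1) {$-\bw$};
\node[above left] at (0,0) {$0$};
\node[above left] at (2,1) {$\bw$};
\node[above left] at (4,2) {$2\bw$};
\end{tikzpicture}
\caption{The line $\lambda$ (dashed) and the strip $\Sigma$ (shaded) for
$\bw=(2,1)$. White and black dots fold to vertices of different valences. The
arrows indicate $r_{v_0}$ and $r_{v_1}$.}
\label{fig:strip}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\bw=(a,b)$ and $\phi(x,y)=bx-ay$. The line $\lambda$ is a level set of
$\phi$ that misses $\ZZ^2$, and $\phi(\ZZ^2)=\ZZ$. After translating the unfolding
by an integer vector, we may thus assume that $\lambda$ lies in the strip
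$\Sigma=\{0<\phi<1\}$. This strip runs along the right side of the directed line
$\RR\bw$ and contains no lattice point. The image under $\phi$ of a grid square or
a grid edge is an interval with integer endpoints. So every square or edge that
meets $\Sigma$ is crossed by $\lambda$. Hence $F$ is defined on
$\overline\Sigma$ and is a local isometry on $\Sigma$.

Consider the boundary curve $\sigma(t)=F(t\bu)$. It is at a vertex exactly when
$t\in L\ZZ$, and it is a geodesic between these times. (If $ab=0$ it follows edges.
Otherwise the squares and edges crossed by $\RR\bw$ all meet $\Sigma$.) Put
\[
v_0=\sigma(0)=F(0),\qquad v_1=\sigma(L)=F(\bw).
\]
By Lemma~\ref{lem:heights}, if $\bw\equiv(1,1)$ modulo two, then both or neither of
these vertices have height $0$. If $\bw\equiv(1,0)$ or $(0,1)$, then exactly one
does. This proves the assertion about valences.

At each vertex along $\sigma$, the strip fills an angle of $180^\circ$, running
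counterclockwise from the preceding segment of $\sigma$ to the following one.
Lemma~\ref{lem:rotation} therefore gives
\begin{equation}
\label{eq:turns}
r_{v_0}\circ\sigma(-t)=\sigma(t)
\quad\text{and}\quad
r_{v_1}\circ\sigma(t)=\sigma(2L-t)
\quad\text{for $0\le t\le L$.}
\end{equation}
So $g=r_{v_1}\circ r_{v_0}$ satisfies $g\circ\sigma(t)=\sigma(t+2L)$ for
$-L\le t\le0$.

Finally, shift the parameter of $\gamma$ so that $\lambda(0)$ is perpendicular to
$\bu$. For $t\notin L\ZZ$, we then reach $\gamma(t)$ from $\sigma(t)$ by following
the geodesic perpendicular to $\sigma$, on its right, for the fixed distance
$|\lambda(0)|$. Since $g$ is an orientation-preserving isometry of $\bN$, it
follows that $g\circ\gamma(t)=\gamma(t+2L)$ for $-L<t<0$. Both sides are
nonsingular geodesics, so they agree for all $t$.
\end{proof}

\section{Drift-periodic and periodic geodesics}

For a nonsingular geodesic $\gamma$ of slope $\frac pq$, we keep the notation $L$,
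$\bw$ and $g=r_{v_1}\circ r_{v_0}$.

\begin{prop}
\label{prop:drift}
If $p$ or $q$ is even, then $\gamma$ is drift-periodic.
\end{prop}

\begin{proof}
The valences of $v_0$ and $v_1$ differ, so the two angles add up to $360^\circ$ and
$g$ is the translation by some vector $\bx$. For the same reason $v_0\neq v_1$, so
$g(v_0)=r_{v_1}(v_0)\neq v_0$. Thus $\gamma(t+2L)=\gamma(t)+\bx$ with $\bx\neq0$.
\end{proof}

\begin{prop}
\label{prop:closed}
If $p$ and $q$ are odd, then $\gamma$ is periodic and has length $6L$.
\end{prop}

\begin{proof}
The two angles add up to $240^\circ$ or $480^\circ$, so $g$ is a rotation of order
three and $6L$ is a period. Let $\ell>0$ be any period. Since $\bw$ is primitive,
Lemma~\ref{lem:periods} gives $\ell=2jL$ for an integer $j$. Then $g^j$ fixes every
point of $\gamma$. As $g$ and $g^2$ each fix only one point of $\bN$, the integer
$j$ is a multiple of three.
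\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m$ is irrational, then $\gamma$ is neither periodic nor drift-periodic, by
Lemma~\ref{lem:periods}. If $m$ is rational, then Proposition~\ref{prop:drift} or
Proposition~\ref{prop:closed} applies. Their conclusions exclude each other,
because a periodic geodesic is bounded in $\RR^3$ and a drift-periodic one is not.
\end{proof}

\begin{remark}[Sixfold symmetry]
The same argument gives the order six symmetry of closed geodesics
\cite[Theorem 1.2]{HJ}, if we borrow the half-turn used in \cite[\S6.4]{HJ}. Let
$p$ and $q$ be odd. Then $c=F(\bw/2)$ is the center of a face, so $2c$ is a lattice
point of height $0$. The map $h(x)=2c-x$ therefore preserves $\bN$. It projects to
a half-turn of $\bone^\perp$, so it preserves the orientation of $\bN$, and
$h\circ\sigma(t)=\sigma(L-t)$ for $0\le t\le L$. By \eqref{eq:turns}, the isometry
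$\xi=r_{v_1}\circ h$ sends $\sigma(t)$ to $\sigma(t+L)$ for these $t$. As in the
proof of Theorem~\ref{thm:two}, we get $\xi\circ\gamma(t)=\gamma(t+L)$ for all $t$.
Since $\xi$ rotates $\bone^\perp$ by $\pm60^\circ$ and negates heights, it has
order six.
\end{remark}

\end{document}
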